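\documentclass[aps,prd,reprint,amsmath]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\htop}{h_{\text{top}}}

\begin{document}

\title{Trapped Photon Orbits Near Stationary Black Holes \\ Without Spatial Symmetry --- A Topological Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The photon spheres of a static spherical black hole alternate in stability and obey $n_{\text{stable}}-n_{\text{unstable}}=-1$. The known extensions of this relation count circular orbits and require a rotational symmetry. We study the set of all trapped light rays of a stationary black hole exterior, assuming neither spatial symmetry nor field equations. Firstly, we show that this set is compact and non-empty. Subsequently, we prove that the topology of the exterior controls its distribution. In four dimensions, with arbitrary ergoregions, either the exterior is diffeomorphic to that of Schwarzschild, or the trapped rays have positive topological entropy and the number of lensed images grows exponentially with travel time. The second alternative also holds for black rings and, under a condition on the ergoregion, for every exterior in any dimension that is not homotopy equivalent to a sphere. Finally, for circular axisymmetric spacetimes we extend the counting relation to every primitive homotopy class of meridian orbits. With two or more black holes, there are exponentially many such classes.
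\end{abstract}

\maketitle

\section{Introduction \label{section1}}

Light rays that neither fall into a black hole nor escape from it determine the edge of its shadow and its higher-order images. It is therefore important to know which properties of these rays are common to all black holes. For static spherical black holes, Qiao used the curvatures of the optical geometry to show that photon spheres exist, that stable and unstable ones alternate, and that
\begin{equation}
 n_{\text{stable}}-n_{\text{unstable}}=-1
 \label{count0}
\end{equation}
\cite{Qiao2024}. This analysis was later carried over to other categories of spherical spacetimes \cite{Qiao2026}. The relation (\ref{count0}) goes back to the topological charge of Cunha and Herdeiro, who found a light ring for each sense of rotation around circular axisymmetric black holes \cite{Cunha2020}. Their theorem has been refined \cite{Guo2021} and extended to five dimensions \cite{Tavlayan2023}, to toroidal horizons and to several black holes \cite{Cunha2024}.

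All these results count circular orbits, which are critical points of a potential. Without a rotational symmetry no such potential is available. Moreover, circular orbits can be a very small part of the trapped set. Photon motion around two extremal charged black holes shows chaotic behavior \cite{Contopoulos1990,Yurtsever1995,Shipley2016}, and numerical chaos has been found for massive particles around a black ring \cite{Igata2011}. These studies concern particular metrics, and they leave open whether the chaos could be removed by a different choice of matter or rotation.

On the mathematical side, Morse theory for light rays \cite{Uhlenbeck1975} gives infinitely many images around a Kerr--Newman black hole \cite{Hasse2006}. For closed Riemannian manifolds, Gromov, Yomdin and Paternain showed that exponential growth of loop space homology forces positive entropy \cite{Gromov1987,Yomdin1987,Paternain1999}. Topological arguments also give positive entropy in the Newtonian problem of three or more fixed centers \cite{Bolotin2001}. We follow this strategy. It does not apply directly to a rotating black hole, because the exterior is not compact and there is no optical metric inside an ergoregion.

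\begin{table*}
\caption{Results on the existence and distribution of photon orbits near black holes.}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{llll}
Approach & Symmetry & Orbits & Conclusion \\
\hline
Optical curvatures \cite{Qiao2024,Qiao2026} & static, spherical & photon spheres & alternation and Eq.~(\ref{count0}) \\
Topological charge \cite{Cunha2020,Cunha2024} & circular, axisymmetric & light rings & charge $-1$ for each horizon \\
Theorems 1 and 2 & stationary only & all trapped rays & existence; chaos unless $\Sigma\cong S^2\times\R$ (for $D=4$) \\
Theorem 3 & circular, axisymmetric & periodic meridian orbits & charge $-1$ for each primitive class
\end{tabular}
\end{ruledtabular}
\end{table*}

In the present work we overcome these two difficulties and prove a dichotomy (Theorem 2). A four-dimensional stationary exterior either has the Schwarzschild topology, or its trapped rays are chaotic. Thus a trapped set that consists of round photon spheres or of a Kerr-like photon shell can occur for only one topology, whatever the matter content and the theory of gravity. To our knowledge, no such statement was previously available. The main new steps are a replacement of the optical metric that is exact for a finite time, and the construction of enough families of timelike curves in the presence of ergoregions. Table~\ref{table1} compares the results.

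Section~\ref{section2} states the assumptions and sets up the geometry. Section~\ref{section3} proves the existence of trapped rays, and Sec.~\ref{section4} proves the dichotomy. Section~\ref{section5} extends Eq.~(\ref{count0}), and Sec.~\ref{section6} discusses the scope of the results. The appendices contain the near-horizon estimate and a lemma on loop spaces.

\section{Geometric Approach to Trapped Photon Orbits \label{section2}}

Let $\Sigma$ be a connected manifold of dimension $d\ge3$, and put $D=d+1$. On $\R\times\Sigma$ we consider a smooth metric
\begin{equation}
 ds^2=-N^2dt^2+q_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
 \label{metric}
\end{equation}
with $N>0$, $q$ Riemannian, and all coefficients independent of $t$. We write $T=\partial_t$. Future-directed null geodesics, parametrized by $t$, obey Hamilton's equations for
\begin{equation}
 H(x,p)=N|p|-\beta^ip_i, \qquad |p|^2=q^{ij}p_ip_j .
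 \label{Ham}
\end{equation}
Since $H$ is homogeneous in $p$, it defines a flow $\Phi_t$ on the bundle $S\Sigma$ of directions of nonzero covectors. A velocity $v=dx/dt$ is causal exactly when $p\cdot v\le H(x,p)$ for all $p$.

For $\beta=0$, $\Phi_t$ is the geodesic flow of the optical metric $q/N^2$. More generally, $H$ is dual to a Finsler metric wherever $T$ is timelike \cite{Gibbons2009}. In the ergoregion, where $T$ is not timelike, $H$ fails to be positive and this description breaks down \cite{Caponio2024}.

A \emph{trip} will mean a piecewise smooth, future-directed timelike curve. Its endpoints are understood as points of $\Sigma$, and its \emph{duration} is the increase of $t$ along it. We call the spacetime a \emph{regular exterior} if the following conditions hold.
\begin{itemize}
\item[(A1)] The slices $t=\text{const}$ are Cauchy surfaces.
\item[(A2)] $T$ is timelike somewhere, and there is a trip from any point of $\Sigma$ to any other.
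\item[(A3)] There are a smooth proper function $\rho:\Sigma\to[0,\infty)$ and a number $\rho_0$ such that, on $\{\rho\ge\rho_0\}$, we have $d\rho\neq0$ and every light ray satisfies
\begin{equation}
 \dot\rho=0\ \Rightarrow\ \ddot\rho>0 .
 \label{convex}
\end{equation}
\item[(A4)] The components of $\{\rho=\rho_0\}$ are a standard sphere $S_0\cong S^{d-1}$ and $S_1,\dots,S_m$, with $m\ge1$. Near each $\R\times S_j$ there is a timelike Killing field $\xi_j$ that commutes with $T$ and is tangent to $\R\times S_j$.
\end{itemize}
Each $S_j$ bounds an end $S_j\times[\rho_0,\infty)$ of $\Sigma$. We refer to $S_0$ as the outer sphere and to $S_1,\dots,S_m$ as the horizons. In spherical symmetry, (A3) is the statement of Ref.~\cite{Qiao2024} that the geodesic curvature of circles is negative near the horizon and positive far away.

\textbf{Asymptotically flat black holes:}
Condition (A1) asks for a time coordinate of Boyer--Lindquist type, and (A2) holds in a domain of outer communication. Suppose that the metric approaches the Minkowski metric with first derivatives $o(1/r)$. Then $d^2(r^2)/dt^2=2+o(1)$ along light rays, so we can take $\rho=r$ and $\xi_0=T$. Near a non-degenerate Killing horizon whose generator $\xi_j$ commutes with $T$, Appendix~\ref{appendix1} shows that $\rho=-1/g(\xi_j,\xi_j)$ satisfies (\ref{convex}). The surface $S_j$ is then diffeomorphic to a cross-section of the horizon. Different horizons may have different generators.

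\textbf{Asymptotically de Sitter and anti-de Sitter black holes:}
A non-degenerate cosmological horizon is also covered by Appendix~\ref{appendix1}, and it supplies $S_0$. An anti-de Sitter end violates (A1). Suppose that it satisfies (A3) and that $T$ is timelike in it, as for the spherical metrics of Ref.~\cite{Qiao2024}. In this end, multiply $N$ and $\beta$ by a non-increasing function $a(\rho)>0$. We take $a=1$ on an arbitrarily large compact set, and let $a$ decay so fast that no causal curve leaves through the end in finite time. At $\dot\rho=0$ this changes $\ddot\rho$ into
\[
 a^2\ddot\rho-aa'H\,\partial^2H/\partial p_\rho^2>0 .
\]
By Lemma 1 below, the trapped rays and the rays between points of the compact set are unchanged. Our results therefore apply to such ends as well.

The \emph{trapped set} $\Gamma\subset S\Sigma$ consists of the rays that stay in a compact set for all $t\in\R$. We denote by $\htop$ the topological entropy of $\Phi_1$ on $\Gamma$, with $\htop=0$ if $\Gamma$ is empty.

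\begin{quote}
\textbf{Lemma 1.} For $c\ge\rho_0$, a ray segment with both endpoints in $\{\rho\le c\}$ lies in that set. If a ray reaches $\rho>\rho_0$, then from that point $\rho$ increases strictly to infinity in at least one time direction. In particular, $\Gamma$ is the compact set of rays that stay in $\{\rho\le\rho_0\}$.
\end{quote}

\emph{Proof.} By (\ref{convex}), $\rho$ has no local maximum above $\rho_0$ along a ray. This proves the first claim. At a point with $\rho>\rho_0$, choose a time direction in which $\dot\rho\ge0$. Then $\dot\rho$ is positive immediately afterwards. It cannot vanish again, since $\ddot\rho\le0$ would hold at its first zero. If $\rho$ remained bounded, the limit set would contain a ray of constant $\rho>\rho_0$, contrary to (\ref{convex}). $\square$

From now on we fix a point $y$ at which $T$ is timelike. Every ray leaving $y$ has positive energy $H$. This allows us to remove the ergoregion for any finite time.

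\begin{quote}
\textbf{Lemma 2.} For each $\tau>0$ there is a complete Finsler metric $F$ on $\Sigma$ with two properties. (i) Up to length $\tau+1$, its unit-speed geodesics from $y$ are exactly the light rays from $y$, parametrized by $t$. (ii) Every trip from $y$ of duration at most $\tau$ satisfies $F(dx/dt)\le1$.
\end{quote}

\emph{Proof.} By (A1), the part of the causal future of $(0,y)$ with $t\le\tau+1$ is compact. Let $C$ be its projection to $\Sigma$. The energy is conserved and is positive at $y$. By compactness there is $\delta>0$ such that $H\ge2\delta|p|$ along all rays from $y$ up to time $\tau+1$.

Choose a smooth convex function $\eta$ that is constant on $(-\infty,0]$ and satisfies $\eta(s)=s$ for $s\ge\delta$. Then $\eta>0$, $\eta\ge s$, $\eta'\ge0$ and $\eta-s\eta'\ge0$. Put
\begin{equation}
 \tilde H=|p|\,\eta\big(H/|p|\big).
\end{equation}
This function is positive and homogeneous, and $\tilde H\ge H$. The function $(a,b)\mapsto b\,\eta(a/b)$ is convex for $b>0$. Hence, with $s=H/|p|$,
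\[
 \partial_p^2\tilde H\ \ge\ \big(N\eta'+\eta-s\eta'\big)\,\partial_p^2|p| .
\]
The coefficient is positive, because $\eta'$ and $\eta-s\eta'$ cannot vanish together. It follows that $\tilde H^2$ has a positive definite Hessian in $p$.

Now take a compactly supported cutoff $\chi(x)$ equal to one near $C$, and a complete Riemannian metric with norm $|\cdot|_0$. The function $\chi\tilde H^2+(1-\chi)|p|_0^2$ is the squared dual norm of a complete Finsler metric $F$. Its Hamiltonian agrees with $H$ on a phase-space neighborhood of the rays in (i), which proves (i). A causal velocity at a point of $C$ obeys $p\cdot v\le H\le\tilde H$ for all $p$. This says $F(v)\le1$, which proves (ii). $\square$

\section{The Existence of Trapped Photon Orbits \label{section3}}

In this section we bound the number of light rays from below by the number of independent families of trips. The existence of trapped rays follows from this bound.

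Let $x(t,\theta)$ be the position at time $t>0$ of the ray that leaves $y$ in the direction $\theta\in S_y\Sigma$. A point $y'\ne y$ is \emph{generic} if it is a regular value of this map. By Sard's theorem, almost every point is generic. Let $\cN(\tau;y')$ be the number of solutions of $x(t,\theta)=y'$ with $t\le\tau$. It counts the images at $y'$ of a source at $y$ with travel time at most $\tau$, and it is finite for generic $y'$.

Fix a field $\F$, and let $A=H_*(\Omega\Sigma;\F)$ be the homology of the space of loops based at $y$. Concatenation of loops makes $A$ an algebra. A \emph{family} is a set of trips from $y$ to $y$ of a common duration, depending continuously (in the piecewise $C^1$ sense) on a parameter in a product of spheres or a point. It defines a class in $A$. By stationarity, families can be concatenated. Their classes then multiply and their durations add. Let $b(\tau)$ be the dimension of the span of the classes of families of duration at most $\tau$.

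\begin{quote}
\textbf{Proposition 1.} If $y'$ is generic and there is a trip of duration $\tau'$ from $y$ to $y'$, then
\begin{equation}
 \cN(\tau+\tau';y')\ge b(\tau).
 \label{images}
\end{equation}
Moreover,
\begin{equation}
 \htop\ge\limsup_{\tau\to\infty}\tau^{-1}\log b(\tau).
 \label{entropy}
\end{equation}
\end{quote}

\emph{Proof.} Take $F$ from Lemma 2 for the time $\tau+\tau'$. Append the given trip to each family of duration at most $\tau$, and parametrize the resulting paths on $[0,1]$ proportionally to $t$. By Lemma 2(ii), their energy $\int F^2$ is at most $(\tau+\tau')^2$. Appending a fixed path is a homotopy equivalence of path spaces. This energy sublevel therefore carries $b(\tau)$ independent classes of the space of paths from $y$ to $y'$.

By Lemma 2(i), the $F$-geodesics from $y$ to $y'$ of length at most $\tau+\tau'$ are the light rays counted by $\cN$. They are non-degenerate because $y'$ is generic. In the Morse theory of a complete Finsler metric, each non-degenerate geodesic attaches one cell to the energy sublevel \cite{Shen2001,Caponio2010}. This proves (\ref{images}).

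For (\ref{entropy}), let $V$ be a small ball around $y$ whose points can be reached by trips of duration at most one. Choose $c\ge\rho_0$ with $V\subset\{\rho\le c\}$. Multiply the generator of $\Phi_t$ by a cutoff that equals one for $\rho\le c+1$ and vanishes for $\rho\ge c+2$. Doubling the part of $S\Sigma$ over $\{\rho\le c+3\}$, and extending the vector field by zero, gives a smooth flow $\Psi_t$ on a closed manifold.

The non-constant orbits of $\Psi_t$ are reparametrized pieces of light rays. By Lemma 1, a point that is recurrent in both time directions is either fixed or in $\Gamma$. The recurrence theorem and the variational principle \cite{Walters1982} now show that the entropy of $\Psi_1$ equals $\htop$.

Rays from $y$ to $V$ stay in $\{\rho\le c\}$, where the two flows agree. The area formula therefore gives
\begin{equation}
 \int_V\cN(\tau;y')\,dy'\le\text{const}\cdot\int_0^\tau\text{vol}\big(\Psi_t(S_y\Sigma)\big)\,dt ,
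 \label{area}
\end{equation}
where vol is the $(d-1)$-dimensional volume. Yomdin's theorem states that, under a $C^\infty$ diffeomorphism of a closed manifold, the exponential growth rate of the volume of a compact smooth submanifold is at most the topological entropy \cite{Yomdin1987}. The right side of (\ref{area}) thus grows at a rate at most $\htop$. By (\ref{images}), the left side is at least $b(\tau-1)\,\text{vol}(V)$. $\square$

Inside an ergoregion, a given spatial path need not be the projection of any trip. The next lemma supplies the families that we need. We say that the exterior has \emph{timelike orbits} if a torus $G$ acts by isometries that preserve $t$ and $T$, and if at every point $T+\omega$ is timelike for some generator $\omega$ of $G$. This holds with trivial $G$ when there is no ergoregion. It also holds for the circular metrics of Sec.~\ref{section5}, where $T+\omega$ is the normal to the slices.

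A smooth map $f:S^k\to\Sigma$ with $k\ge2$ can be viewed as a set of loops $\gamma_s:[0,1]\to\Sigma$ at a point $x_0$, parametrized by $s\in S^{k-1}$. Let $z_f$ be its loop homology class, which has degree $k-1$.

\begin{quote}
\textbf{Lemma 3.} Suppose that (a) the image of $f$ lies in some $S_j$, or (b) the exterior has timelike orbits. Then there is a family with class $\alpha z_f\alpha'$, where $\alpha$ and $\alpha'$ are fixed paths from $y$ to $x_0$ and from $x_0$ to $y$.
\end{quote}

\emph{Proof.} (a) Take $\xi_j$ to be future-directed. Its flow $\Xi$ on $\R\times S_j$ is complete, since it commutes with $T$ and $S_j$ is compact. Consider the curves
\begin{equation}
 \sigma\mapsto\Xi_{a\sigma}\big(0,\gamma_s(\sigma)\big),\qquad0\le\sigma\le1 .
\end{equation}
Their tangents are isometric images of $a\xi_j+\gamma_s'$. For large $a$ they are therefore all timelike. They all run from $(0,x_0)$ to the same event $\Xi_a(0,x_0)$.

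The flow descends to a flow $\bar\Xi$ on $S_j$. The square $(\sigma,\sigma')\mapsto\bar\Xi_{a\sigma'}\gamma_s(\sigma)$ deforms the projected curve, continuously in $s$ and with fixed endpoints, into $\gamma_s$ followed by the path $\bar\Xi_{a\sigma'}x_0$. This last path does not depend on $s$. Adding fixed trips from and to $y$, which exist by (A2), gives the family.

(b) After a homotopy we may assume $x_0=y$. Timelike cones are convex, so a partition of unity gives a smooth function $\omega$ from $\Sigma$ to the Lie algebra of $G$ such that $T+\omega(x)$ is timelike at $x$. Put $\vartheta_s(\sigma)=a\int_0^\sigma\omega(\gamma_s)\,d\sigma'$ and consider
\[
 \sigma\mapsto\big(a\sigma,\ e^{\vartheta_s(\sigma)}\gamma_s(\sigma)\big).
\]
The tangents are isometric images of $a(T+\omega)+\gamma_s'$, which are timelike for large $a$. Continue each curve by
\[
 \sigma\mapsto\big(a+a'\sigma,\ e^{(1-\sigma)\vartheta_s(1)}y\big).
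\]
This is timelike for large $a'$, because $T$ is timelike at $y$. We obtain a family. Replacing $\vartheta_s$ by $\lambda\vartheta_s$, with $\lambda$ going from $1$ to $0$, deforms its projected loops into the loops $\gamma_s$. $\square$

We next describe the algebra $A$. Let $X$ be the compact manifold obtained from $\{\rho\le\rho_0\}$ by filling in $S_0$ with a ball. Its boundary $S_1\cup\dots\cup S_m$ is not empty, so $X$ is the boundary connected sum of itself with a ball. We may assume that the filled ball lies inside this last summand. Removing it again gives
\begin{equation}
 \Sigma\simeq X\vee S^{d-1}.
 \label{wedge}
\end{equation}
Here the sphere is $S_0$, and the retraction onto $X$ corresponds to the inclusion $\{\rho\le\rho_0\}\subset X$. In particular, $\pi_1(\Sigma)=\pi_1(X)$.

Let $B=H_*(\Omega X;\F)$, and let $e$ be the loop class of the sphere in (\ref{wedge}). It has degree $d-2$. By Appendix~\ref{appendix2},
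\begin{equation}
 A=\bigoplus_{k\ge0}A^{(k)},\qquad A^{(k)}\cong B^{\otimes(k+1)},
 \label{free}
\end{equation}
where $b_0\otimes\dots\otimes b_k$ corresponds to the product $b_0eb_1\cdots eb_k$. The component $\bar Z\in A^{(0)}=B$ of a class $Z$ is its image under the retraction onto $X$.

Applying Lemma 3(a) to the outer sphere gives a family with class
\begin{equation}
 Y=g_1\,e\,g_2,\qquad g_1,g_2\in\pi_1(X).
 \label{Y}
\end{equation}
We denote its duration by $\tau_Y$.

\begin{quote}
\textbf{Theorem 1.} The trapped set of a regular exterior is compact and non-empty. For each generic $y'$ we have $\cN(\tau;y')\ge\tau/\tau_Y-\text{const}$.
\end{quote}

\emph{Proof.} The power $Y^k$ is a nonzero element of $A^{(k)}$ and has duration $k\tau_Y$. Hence $b(\tau)\ge\lfloor\tau/\tau_Y\rfloor$, and (\ref{images}) gives the bound. Since $\cN(\tau;y')$ is finite for each $\tau$, there are rays from $y$ to $y'$ of arbitrarily long duration. By Lemma 1 they all lie in one compact set. Any accumulation point of their midpoints in $S\Sigma$ belongs to $\Gamma$. $\square$

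\section{Distribution of Trapped Photon Orbits \label{section4}}

We call an exterior \emph{chaotic with rate} $\lambda>0$ if, for every generic $y'$,
\begin{equation}
 \htop\ge\lambda,\qquad\liminf_{\tau\to\infty}\frac{\log\cN(\tau;y')}{\tau}\ge\lambda .
\end{equation}
Our main result is the following.

\begin{quote}
\textbf{Theorem 2.} A four-dimensional regular exterior is chaotic unless $\Sigma$ is diffeomorphic to $S^2\times\R$. In any dimension $D\ge4$, a regular exterior is chaotic in each of these cases:

(I) $\Sigma$ is not simply connected.

(II) There are at least two horizons, and one of them is a sphere.

(III) Some horizon contains two spheres of positive, complementary dimensions with odd intersection number. An example is $S_j=S^1\times S^{d-2}$.

(IV) The exterior has timelike orbits, and $\Sigma$ is not homotopy equivalent to $S^{d-1}$.
\end{quote}

Only case (IV) restricts the ergoregion. The exceptional topology cannot be removed from the statement: for the Schwarzschild--Tangherlini metric, all trapped rays are closed with one common period, so $\htop=0$.

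The proof rests on one observation. A single family that is non-trivial in $X$ can be interleaved with $Y$ in exponentially many independent ways. In the next statement, the unit $1\in A$ is regarded as a family of duration zero.

\begin{quote}
\textbf{Proposition 2.} Let $Z_1=1,Z_2,\dots,Z_n$, with $n\ge2$, be classes of families of duration at most $\tau_Z$. If $\bar Z_1,\dots,\bar Z_n$ are linearly independent in $B$, then the exterior is chaotic with rate
\begin{equation}
 \lambda=\frac{\log n}{\tau_Y+\tau_Z}.
 \label{rate}
\end{equation}
\end{quote}

\emph{Proof.} Consider the $n^k$ products
\[
 YZ_{i_1}YZ_{i_2}\cdots YZ_{i_k}Y .
\]
Each is the class of a family of duration at most $\tau_Y+k(\tau_Y+\tau_Z)$. By (\ref{free}) and (\ref{Y}), its component in $A^{(k+1)}$ is
\[
 g_1\otimes g_2\bar Z_{i_1}g_1\otimes\dots\otimes g_2\bar Z_{i_k}g_1\otimes g_2 .
\]
Since $g_1$ and $g_2$ are invertible in $B$, these $n^k$ tensors are linearly independent. Hence $b\big(\tau_Y+k(\tau_Y+\tau_Z)\big)\ge n^k$, and Proposition 1 applies. $\square$

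To check independence we use the homology suspension $H_{k-1}(\Omega X;\F)\to H_k(X;\F)$, which sends a cycle of loops to the cycle that they sweep out. For $k\ge2$ it sends the image of $\alpha z_f\alpha'$ to $\pm f_*[S^k]$, since the fixed paths sweep out nothing in dimension $k$. So if Lemma 3 applies to $f$ and
\begin{equation}
 f_*[S^k]\neq0\quad\text{in }H_k(X;\F),
 \label{essential}
\end{equation}
we obtain a class $Z_2$ such that $\bar Z_2$ is nonzero and of positive degree. Proposition 2 then applies with $n=2$.

\textbf{Proof of case (I):}
We claim that some trip from $y$ to $y$ is not contractible. Suppose otherwise. Fix a lift of $y$ to the universal cover $\tilde\Sigma$. Let $O\subset\tilde\Sigma$ be the set of endpoints of the lifts of all trips from $y$. It is open, because chronological futures are open. By (A2), it projects onto $\Sigma$.

The projection is also injective on $O$. Indeed, two trips from $y$ to a point $x$ become contractible loops when the same return trip is appended. They are therefore homotopic, and their lifts have the same endpoint. Thus $O$ defines a continuous section of the covering, which forces $\tilde\Sigma=\Sigma$. This contradiction proves the claim.

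The class $Z_2$ of a non-contractible trip is an element $g\neq1$ of $\pi_1(X)$. It is independent of $1$ in the group algebra $H_0(\Omega X;\F)$, so Proposition 2 applies.

\textbf{Proof of case (II):}
Take $\F=\mathbb{Z}_2$, and let $S_1$ be the sphere. An arc in $X$ from $S_1$ to $S_2$ is a relative cycle. It meets a parallel copy of $S_1$ once, so $[S_1]\ne0$ in $H_{d-1}(X;\F)$. This is (\ref{essential}), and Lemma 3(a) applies.

\textbf{Proof of case (III):}
Take $\F=\mathbb{Z}_2$, and let $c_1$ and $c_2$ be the two spheres. If $c_1$ bounds a chain in $X$, this chain is a relative cycle. Its intersection number with $c_2$, pushed slightly into the interior, equals $c_1\cdot c_2=1$. So at least one of the two spheres is nonzero in $H_*(X;\F)$. If that sphere is a circle, we are in case (I). Otherwise it satisfies (\ref{essential}), and Lemma 3(a) applies.

\textbf{Proof of case (IV):}
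By case (I) we may assume that $X$ is simply connected. By (\ref{wedge}), it is not contractible. The Hurewicz theorem gives $k\ge2$ with $\pi_k(X)\cong H_k(X;\mathbb{Z})\ne0$. This group is finitely generated, so some map $f:S^k\to X$ satisfies (\ref{essential}) over some field. By (\ref{wedge}) we may take $f$ to have values in $\Sigma$, and Lemma 3(b) applies.

\textbf{Proof of the four-dimensional statement:}
Suppose that none of (I)--(III) holds. Every closed surface other than $S^2$ contains two loops with odd intersection number, so all horizons are spheres. Then $m=1$ and $\Sigma$ is simply connected. Filling in $S_0$ and $S_1$ gives a closed simply connected three-manifold. By Perelman's theorem it is $S^3$ \cite{Morgan2007}. Hence $\Sigma$ is $S^3$ with two disjoint closed balls removed, which is $S^2\times\R$. This completes the proof of Theorem 2. $\square$

By the variational principle, the trapped set of a chaotic exterior carries an ergodic measure of positive entropy. Such a measure cannot be supported on a closed ray, or on a torus with linear flow. The trapped set is therefore not exhausted by round photon spheres, light rings, Kerr-like quasi-periodic orbits and the rays asymptotic to them.

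Theorem 2 applies, for example, to regular black rings and black Saturns \cite{Emparan2002,Elvang2007}, and to binaries balanced by scalar hair or by a cosmological constant \cite{Herdeiro2023,Dias2023}. It applies equally to every deformation of them that remains a regular exterior.

\textbf{Rate for $m$ spherical horizons:}
Arcs from $S_j$ to $S_m$ show that $[S_1],\dots,[S_{m-1}]$ are independent in $H_{d-1}(X;\mathbb{Z}_2)$. Together with the unit, their families give $n=m$ in (\ref{rate}). Thus
\begin{equation}
 \htop\ge\frac{\log m}{\tau_Y+\tau_Z},
\end{equation}
where $\tau_Z$ is the longest duration of these $m-1$ families.

\textbf{Rate for a wide binary:}
The bound can be made explicit. Consider the Majumdar--Papapetrou metric with two masses $\mu$ at coordinate distance $\ell\ge2\mu$ \cite{Hartle1972}. Its optical metric is $U^4\,d\boldsymbol{x}^2$, with $U=1+\mu/r_1+\mu/r_2$, and it is complete. Near a center, $r_jU^2\approx\mu^2/r_j$ decreases with $r_j$, so $\rho=1/r_j$ satisfies (\ref{convex}). The exterior is therefore regular, with $\xi_j=T$, although its horizons are extremal.

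Here $\Sigma\simeq S^2\vee S^2$, and $A$ is the free algebra on two classes $e_1,e_2$ \cite{Bott1953}. Every path is the projection of a trip whose duration is arbitrarily close to its optical length. On the spheres $r_j=\mu$ we have $U\le3$. Each of them is swept out by circles through one point, of optical length at most $18\pi\mu$. Going from one sphere to the other and back along the axis takes the time
\[
 \tau_{12}=2\int_\mu^{\ell-\mu}U^2dx=2\ell+O\big(\mu\log(\ell/\mu)\big).
\]
The monomials $e_1^{k_1}e_2^{l_1}\cdots e_1^{k_j}e_2^{l_j}$, with all exponents between $1$ and $n$, are $n^{2j}$ independent classes. They are represented by paths of optical length at most $j(\tau_{12}+36\pi\mu n)$. Proposition 1 gives, for every integer $n\ge2$,
\begin{equation}
 \htop\ge\frac{2\log n}{\tau_{12}+36\pi\mu n}.
\end{equation}
Choosing $n=\lfloor\ell/(\mu\log(\ell/\mu))\rfloor$, we find
\begin{equation}
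 \htop\ge\big(1-o(1)\big)\frac{\log(\ell/\mu)}{\ell},\qquad\ell/\mu\to\infty .
\end{equation}
This exceeds the inverse light-crossing time by a logarithmic factor.

\section{The Numbers of Stable and Unstable Orbits \label{section5}}

When a rotational symmetry is present, the relation (\ref{count0}) itself can be extended. Let $\Sigma$ be $\R^3$ with $m\ge1$ disjoint balls removed, all centered on the rotation axis. Consider a regular exterior with rotation-invariant $\rho$ and circular metric
\begin{equation}
 ds^2=-N^2dt^2+q_{\phi\phi}(d\phi-\omega\,dt)^2+\hat q .
\end{equation}
Here $\hat q$ is a metric on the meridian half-plane, and no coefficient depends on $t$ or $\phi$. The reflection $\phi\to-\phi$ is an isometry of $q/N^2$. Its fixed set $\mathcal S=\{\phi=0,\pi\}$ is therefore totally geodesic. It is a plane with $m$ holes. In spherical symmetry it is the two-dimensional optical geometry of Ref.~\cite{Qiao2024}, and for the Majumdar--Papapetrou binary it is the surface of Ref.~\cite{Yurtsever1995}.

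Now $H=N|p|+\omega p_\phi$. On the level $p_\phi=0$, the rays are the geodesics of $q/N^2$ rotated by the angle $\int\omega\,dt$. This remains true inside the ergoregion. Each closed geodesic of $\mathcal S$ thus gives a trapped ray that is periodic up to a rotation, that is, a fundamental photon orbit in the sense of Ref.~\cite{Cunha2017}.

Let $P$ be the linearized return map of such a geodesic in $\mathcal S$. The geodesic is non-degenerate if $\text{tr}P\ne2$. We call it \emph{unstable} if $\text{tr}P>2$, \emph{stable} if $|\text{tr}P|<2$, and of \emph{flip} type if $\text{tr}P\le-2$. A free homotopy class is \emph{primitive} if it is non-trivial and is not a proper power.

\begin{quote}
\textbf{Theorem 3.} Every primitive class of $\mathcal S$ contains a closed geodesic. If the closed geodesics in the class are non-degenerate and finite in number, then within that class
\begin{equation}
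 n_{\text{stable}}+n_{\text{flip}}-n_{\text{unstable}}=-1 .
 \label{count}
\end{equation}
For $m\ge2$, without any non-degeneracy assumption, there are constants $C,\tau_1>0$ such that for large $\tau$ at least $C\tau^{-1}(2m-1)^{\tau/\tau_1}$ distinct fundamental photon orbits have period at most $\tau$.
\end{quote}

\emph{Proof.} By (A3), the compact surface $\mathcal S\cap\{\rho\le c\}$ has strictly convex boundary for $c>\rho_0$, and it contains all closed geodesics. Curve shortening preserves it, so the classical Morse theory of closed geodesics applies \cite{Klingenberg1978,Thorbergsson1978}. In particular, every non-trivial class contains a shortest closed geodesic.

Let $\Lambda$ be the space of free loops in a primitive class. The surface is aspherical with free fundamental group. Hence $\Lambda$ is aspherical, and its fundamental group is the centralizer of the class. This centralizer is infinite cyclic, and it is generated by one full shift of the loop parameter. Since the class is primitive, these shifts form a free circle action. It follows that $\Lambda/S^1$ is weakly contractible. The Morse relations give $\sum(-1)^{\text{ind}}=1$, where the sum runs over the closed geodesics in the class.

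The index is the number of negative periodic eigenvalues $\nu$ of $-J''-\mathcal KJ=\nu J$, where $\mathcal K$ is the Gaussian curvature along the geodesic. Let $\Delta(\nu)$ be the trace of the monodromy matrix of this equation, so that $\Delta(0)=\text{tr}P$. The function $\Delta-2$ is positive for very negative $\nu$. Its zeros are the periodic eigenvalues, with the same multiplicities \cite{Magnus1966}. The index is therefore even exactly when $\text{tr}P>2$. This proves (\ref{count}).

Finally, let $\tau_1$ bound the lengths of $m$ generating loops with a common base point. For $m\ge2$, the number of cyclically reduced words of length $k$ is at least a positive constant times $(2m-1)^k$. Only $O\big(k(2m-1)^{k/2}\big)$ of them are proper powers, and each conjugacy class contains at most $k$ of them. Each of the resulting primitive classes contains a closed geodesic of length at most $k\tau_1$. A track in the meridian half-plane determines the geodesic up to reflection and reversal, so at most four classes give the same track. Taking $k=\lfloor\tau/\tau_1\rfloor$ proves the last claim. $\square$

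For $m=1$ there is only one primitive class up to reversal. A photon sphere of optical circumference $L$ belongs to it, with $\text{tr}P=2\cos(L\sqrt{\mathcal K})$ for $\mathcal K>0$ and $\text{tr}P=2\cosh(L\sqrt{-\mathcal K})$ for $\mathcal K<0$. When the photon spheres are non-resonant and are the only closed geodesics in this class, (\ref{count}) reduces to (\ref{count0}). For $m\ge2$, the single relation (\ref{count0}) is replaced by one relation for each of exponentially many classes.

\section{Summary and Prospects \label{section6}}

We have extended the study of photon spheres to the full trapped set of stationary black holes without spatial symmetry. Firstly, trapped rays exist in every regular exterior. Secondly, in four dimensions every topology other than $S^2\times\R$ forces positive entropy and exponentially many images, with no restriction on the ergoregion. The same conclusion holds in higher dimensions in the four cases of Theorem 2. Finally, for circular axisymmetric metrics, the counting relation holds separately in each primitive homotopy class.

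Several questions remain open. Rotating extremal horizons need not satisfy (A3), and they are not covered. For $D\ge5$ we have not shown that the assumption of timelike orbits can be dropped from case (IV). Without axisymmetry, Theorem 2 gives positive entropy but does not count closed rays. We also make no claim that the Schwarzschild topology implies zero entropy, since chaos can have causes other than topology.

\appendix

\section{Light Rays Near a Non-Degenerate Horizon \label{appendix1}}

This appendix proves (\ref{convex}) near a horizon. The estimate is a form of the red-shift effect \cite{Dafermos2013}, and it extends the spherical relation between geodesic curvature and surface gravity \cite{Cunha2022}.

Suppose that the metric and $T$ extend smoothly across a Killing horizon $\mathcal H$, which is swept out by the $T$-translates of a compact cross-section. Let its generator $\xi$ commute with $T$ and have surface gravity $\kappa\ne0$. Put $u=-g(\xi,\xi)$, and suppose that the end of $\Sigma$ is the quotient by $T$ of a collar $0<u<\epsilon$. All quantities below are $T$-invariant, so the estimates are uniform.

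The operator $\Theta v=\nabla_v\xi$ is skew, and $\nabla u=2\Theta\xi$. On $\mathcal H$ we have $\Theta\xi=\kappa\xi$, so $u$ is a defining function of $\mathcal H$. Extending $\kappa$ smoothly, we can write
\[
 \Theta\xi=\kappa\xi+u\zeta
\]
with a smooth vector field $\zeta$. From $g(\Theta\xi,\xi)=0$ we obtain $g(\zeta,\xi)=\kappa$. Therefore
\[
 g(\Theta\xi,\Theta\xi)=\kappa^2u+O(u^2).
\]

Consider an affinely parametrized null geodesic with tangent $k$, at a point where $\dot u=0$. After rescaling, $k=\xi+\sqrt u\,v$ at this point, where $v$ is a unit vector orthogonal to $\xi$. The condition $\dot u=0$ says that $v$ is orthogonal to $\Theta\xi$, and hence to $\zeta$. The plane spanned by $\xi$ and $\zeta$ is timelike up to and including $\mathcal H$, where its Gram determinant is $-\kappa^2$. Thus $v$ stays bounded as $u\to0$, and its limit points are tangent to $\mathcal H$.

A Killing field is a Jacobi field along every geodesic. Hence
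\begin{equation}
 \ddot u=-2g(\Theta k,\Theta k)-2u\,g\big(R(v,\xi)v,\xi\big).
 \label{uddot}
\end{equation}
We have $g(\Theta v,\xi)=-g(v,\Theta\xi)=0$. Since $\xi$ is timelike, this gives $g(\Theta v,\Theta v)\ge0$. It also gives $g(\Theta\xi,\Theta v)=u\,g(\zeta,\Theta v)=O(u)$. Consequently,
\[
 g(\Theta k,\Theta k)\ge\kappa^2u+O(u^{3/2}).
\]

For vectors $w,w'$ tangent to $\mathcal H$, the form $g(\nabla_w\xi,w')$ is symmetric because $\xi$ is normal to $\mathcal H$. It is also skew, so it vanishes. Thus $\nabla_w\xi=\varpi(w)\xi$ for a one-form $\varpi$ on $\mathcal H$, and $R(w,w')\xi=d\varpi(w,w')\,\xi$. In particular, $g(R(w,\xi)\xi,w)=0$. The curvature term in (\ref{uddot}) is therefore $o(u)$, and
\begin{equation}
 \ddot u\le-2\kappa^2u+o(u)<0
\end{equation}
for small $u$. At a point where $\dot u=0$, the sign of $\ddot u$ does not depend on the parametrization. Hence $\rho=1/u$ satisfies (\ref{convex}). Finally, $\xi$ is timelike on the level sets of $u$ and tangent to them, as (A4) requires.

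\section{Loop Homology of a Wedge \label{appendix2}}

Equation (\ref{free}) is a case of the classical formula expressing the loop homology of a wedge as a free product; see Ref.~\cite{Dula1980} and the references there. We include a proof because $X$ need not be simply connected.

Let $W=X\vee S^n$ with $n=d-1\ge2$, and let $r:W\to X$ be the retraction. Let $\mathcal P$ be the contractible space of paths in $W$ that end at the base point. Let $Q\subset\mathcal P$ consist of the paths that start in $X$, and let $\iota:\Omega W\to Q$ be the inclusion.

Up to homotopy, $\mathcal P$ is obtained from $Q$ by attaching $D^n\times\Omega W$. The attaching map multiplies a loop on the left by the $S^{n-1}$-family of loops that represents $e$. The exact sequence of the pair $(\mathcal P,Q)$ then shows that $Q$ is connected and that
\begin{equation}
 a\mapsto\iota_*(ea)
 \label{iso}
\end{equation}
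is an isomorphism from $A$ onto the reduced homology of $Q$.

The map $\iota$ has homotopy fiber $\Omega X$, and it is invariant up to homotopy under left multiplication by $\Omega X$. The map $\Omega r$ is equivariant and restricts to the identity on $\Omega X$. Hence $(\Omega r,\iota):\Omega W\to\Omega X\times Q$ is a weak equivalence, and $A\cong B\otimes H_*(Q)$ as left $B$-modules.

Take a homogeneous class $c\in A$ that is supported in the component $g\in\pi_1(X)$ of $\Omega W$. Under this isomorphism it becomes $g\otimes\iota_*c$ plus terms of lower degree in $H_*(Q)$. Since $g$ is invertible, any set of such classes that maps to a basis of $H_*(Q)$ is a basis of $A$ over $B$. By (\ref{iso}), we can use $1$ and the classes $ea$, where $a$ runs through a homogeneous basis of $A$ adapted to the components. We conclude that
\[
 A=B\oplus BeA,\qquad BeA\cong B\otimes A .
\]
Now substitute this identity into itself repeatedly. The process terminates in each degree, because $e$ has positive degree, and the result is (\ref{free}). The map induced by $r$ is the identity on $B$ and sends $e$ to zero, so it is the projection onto $A^{(0)}$.

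\end{document}
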